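\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[The smallest values of Tian's invariant]{The smallest values of Tian's invariant on K\"ahler--Einstein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jiang conjectured that a K-semistable Fano manifold of dimension $n$ other than $\P^n$ has Tian invariant at least $1/n$. We disprove this in dimension $14$ and in all dimensions $n\geq38$. More generally, for every rational $\gamma>0$ and all large $n$, we construct a K\"ahler--Einstein manifold of Picard number two whose invariant is exactly $1/(n+1-\gamma)$. We prove the conjecture in Picard number one, where the value $1/n$ characterizes the quadric.

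\medskip\noindent\textsc{R\'esum\'e.}
Nous r\'efutons la conjecture de Jiang sur l'invariant de Tian des vari\'et\'es de Fano lisses K-semistables. Pour tout rationnel $\gamma>0$ et tout $n$ assez grand, nous construisons une vari\'et\'e de K\"ahler--Einstein de dimension $n$ et de nombre de Picard deux dont l'invariant vaut $1/(n+1-\gamma)$. Nous d\'emontrons la conjecture lorsque le nombre de Picard vaut un~; la valeur $1/n$ caract\'erise alors la quadrique.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a \emph{Fano manifold}, that is, a compact complex manifold with positive first Chern class. Let $n$ be its dimension and $\omega$ a K\"ahler form in $2\pi c_1(X)$. \emph{Tian's invariant} $\alpha(X)$ is the supremum of the numbers $\alpha$ for which $\int_Xe^{-\alpha\varphi}\omega^n$ stays bounded as $\varphi$ runs over the smooth functions with $\omega+i\partial\bar\partial\varphi>0$ and $\sup\varphi=0$.

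Tian \cite{Ti1} proved that $X$ has a K\"ahler--Einstein metric when $\alpha(X)>n/(n+1)$. The invariant of a K\"ahler--Einstein manifold can be much smaller. It is $1/(n+1)$ on $\P^n$, and Grivaux \cite{Gr} showed that it is $1/(p+q)$ on the Grassmann manifold $G_{p,q}(\C)$, which has dimension $pq$.

How small can it be? Every K\"ahler--Einstein Fano manifold is K-semistable, and Fujita and Odaka \cite{FO} proved that K-semistability implies $\alpha(X)\geq1/(n+1)$. Jiang \cite{Ji} showed that $\P^n$ is the only K-semistable manifold attaining this bound. He conjectured that a gap follows \cite[Conjecture 1.6]{Ji}:

\smallskip
\emph{If $X$ is a K-semistable Fano manifold and $\alpha(X)<1/n$, then $X\cong\P^n$.}
\smallskip

Liu and Zhuang \cite{LZg} asked whether singular varieties respect this gap. They do not: J.~Liu and Zhu \cite{JLZ} found toric examples with invariant $2/(2n+1)$, and Wu \cite{Wu} obtained every rational value in $[1/(n+1),1/2]$. For a smooth toric variety $1/\alpha$ is an integer, so toric examples cannot decide the conjecture itself. It was left open in \cite{JLZ}; see also the introduction of \cite{LW}.

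Our first theorem shows that the conjecture is false, and that no inequality $1/\alpha(X)\leq n+1-\gamma$ with a fixed $\gamma>0$ can replace it.

\begin{theorem}\label{thA}
Let $a\geq1$ and $m\geq2$ be integers. For every $n\geq100(m^4+a)$, there is a K\"ahler--Einstein Fano manifold $X$ of dimension $n$ and Picard number two such that
\[
\alpha(X)=\frac1{n+1-a/m}.
\]
When $a/m=1/2$, such a manifold exists for $n=14$ and for every $n\geq38$.
\end{theorem}

Thus every positive rational number occurs as $n+1-1/\alpha(X)$, and the smallest positive value of this quantity in dimension $n$ is $O(n^{-1/4})$. The example of dimension $14$, which has $\alpha(X)=2/29$, is
\[
X=\bigl\{(x,z)\in\P^{14}\times\P^3:\ (Q_0(x),\dots,Q_3(x))\in\C\cdot(z_0^3,\dots,z_3^3)\bigr\},
\]
where $Q_i(x)=\sum_{s=1}^{15}s^ix_s^2$. We do not know whether the conjecture fails in a smaller dimension.

Our second theorem shows that the Picard number in Theorem \ref{thA} is the least possible.

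\begin{theorem}\label{thB}
Let $X$ be a K-semistable Fano manifold of dimension $n$ and Picard number one. Then $\alpha(X)>1/n$, unless $X$ is $\P^n$ or a quadric. In particular, Jiang's conjecture holds in Picard number one.
\end{theorem}

The manifolds of Theorem \ref{thA} are Galois covers of a blow-up of $\P^n$, branched along a hyperplane arrangement. The use of such covers to produce Einstein metrics goes back to Arezzo, Ghigi and Pirola \cite{AGP}; see also \cite{De,F2,LZ}. The new point is to choose the branching so that the blow-up makes the cover smooth while removing only a very small part of the anticanonical volume. Stability then survives the blow-up.

We describe the manifolds in Section 2 and establish three general inequalities in Section 3. Theorem \ref{thA} is proved in Section 4. In Section 5 we prove Theorem \ref{thB}, by using adjunction to construct a second divisor which is very singular along the same valuation as an extremal one.

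\section{Basic properties of the manifolds $X$}

Fix integers $n$, $c\geq0$ and $p\geq k\geq m\geq2$, and put
\begin{equation}\label{par}
\begin{gathered}
r=n-p,\qquad I=r-(m-1)(c+p+1),\qquad j=p+1-k,\\
T=j+\frac{k(I+m)}m,\qquad \gamma=n+1-T=r-\frac{kI}m.
\end{gathered}
\end{equation}
We assume that $I\geq1$. Then $r\geq4$.

Choose linear forms $\ell_0,\dots,\ell_{n+c},q_0,\dots,q_p$ on $\C^{n+1}$ in general position, meaning that any $n+1$ of them are independent. Let $\Lambda\cong\P^{r-1}$ be the subspace of $\P^n$ where all the $q_i$ vanish. Let $Y\subset\P^n\times\P^p$ be the blow-up of $\P^n$ along $\Lambda$, with exceptional divisor $E_Y$. We write $h$ for the hyperplane class of $\P^n$ and for its pull-back to $Y$. Define
\[
\Delta'=\Bigl(1-\frac1m\Bigr)\sum_{i=0}^{n+c}\{\ell_i=0\}+\Bigl(1-\frac1k\Bigr)\sum_{i=0}^p\{q_i=0\},
\]
and let $\Delta$ be the strict transform of $\Delta'$ on $Y$. The support of $\Delta$ has simple normal crossings.

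Let $W\subset\P^{n+c}$ be the set of points $x$ such that $x_i^m=\ell_i(u)$ for all $i$, for some $u\in\C^{n+1}$. It is defined by $c$ diagonal equations of degree $m$, and $x\mapsto[u]$ is a Galois cover $W\to\P^n$. On $W$, each $q_i(u)$ is a diagonal form $Q_i(x)$ of degree $m$. We set
\begin{align*}
V&=\{x\in W:\ Q_0(x)=\dots=Q_p(x)=0\},\\
X&=\bigl\{(x,z)\in W\times\P^p:\ (Q_0(x),\dots,Q_p(x))\in\C\cdot(z_0^k,\dots,z_p^k)\bigr\}.
\end{align*}
Thus $X$ is the inverse image of $Y$ under the product of $W\to\P^n$ and the $k$-th power map of $\P^p$. Let $L$ and $H$ be the hyperplane classes of $\P^{n+c}$ and $\P^p$. On $X$ there is a section $y$ of $mL-kH$ such that $Q_i=yz_i^k$ for all $i$. Its divisor is $E=V\times\P^p$.

\begin{proposition}\label{basic}
\begin{enumerate}
\item $V$ is a smooth complete intersection of dimension $r-1$, and $-K_V=IL$.
\item $X$ is a Fano manifold of dimension $n$, with $\Pic X=\Z L\oplus\Z H$ and
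\[
-K_X=(I+m)L+jH.
\]
\item The map $\sigma:X\to Y$ is a Galois cover, and $K_X=\sigma^*(K_Y+\Delta)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Locally in the analytic topology, each of the maps $W\to\P^n$, $V\to\Lambda$ and $X\to Y$ is a disjoint union of copies of the cover obtained by extracting roots of the equations of the branch components. The roots have order $m$ for the $\ell_i$, and order $k$ for the strict transforms of the $\{q_i=0\}$. The branch divisors have simple normal crossings, so $W$, $V$ and $X$ are smooth. This also gives the formula in (3). Adjunction gives (1), since $n+c+1-m(c+p+1)=I$.

A fibre of $X\to\P^p$ is cut out in $W$ by $p$ forms of degree $m$, and one further form cuts out $V$ in it. So the fibre is a complete intersection of dimension $r$ which is smooth along the ample divisor $V$. It therefore has isolated singularities, and is normal and irreducible. In particular $X$ is connected, and $\sigma$ is Galois with group $\mu_m^{n+c}\times\mu_k^p$. By the Lefschetz theorem, $L$ generates the Picard group of the generic fibre. Since all fibres are integral, $\Pic X=\Z L\oplus\Z H$.

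Finally, $X$ is the zero scheme in $W\times\P^p$ of a section of the rank $p$ bundle $\OO(m)\boxtimes(\OO^{p+1}/\OO(-k))$, whose determinant is $mpL+kH$. Hence
\[
-K_X=(n+c+1-cm-mp)L+(p+1-k)H=(I+m)L+jH.
\]
This class is ample because $j\geq1$.
\end{proof}

\section{Some general results about Tian's invariant}

\subsection{Valuations and K-stability}

Let $(Y,\Delta)$ be a \emph{log Fano pair}: it is projective and klt, and $-(K_Y+\Delta)$ is ample. By a \emph{valuation} we mean $v=\ord_F$, where $F$ is a prime divisor on a birational model of $Y$. We denote its log discrepancy by $A_{Y,\Delta}(v)$. For an ample $\Q$-divisor $\Theta$, put
\[
S_\Theta(v)=\lim_N\frac1{N\,h^0(N\Theta)}\max_{(s_i)}\sum_iv(s_i),
\]
where $N$ is sufficiently divisible and $(s_i)$ runs over the bases of $H^0(N\Theta)$. The limit exists, and $S_{t\Theta}=tS_\Theta$ \cite{BJ}. We shall use the following results.

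\begin{enumerate}
\item[(A)] For a Fano manifold, $\alpha(X)$ is the infimum of the log canonical thresholds $\lct(X,D)$ of the effective divisors $D\sim_\Q-K_X$ (Demailly's appendix to \cite{CS}). If $\alpha(X)\leq1$, it is attained by an effective real divisor $D\sim_{\mathbb R}-K_X$ \cite[Theorem 1.7]{Bi}.
\item[(B)] Let $\Theta=-(K_Y+\Delta)$. The pair is K-semistable if and only if $A_{Y,\Delta}\geq S_\Theta$ on all valuations. If $A_{Y,\Delta}\geq\lambda S_\Theta$ for some $\lambda>1$, it is uniformly K-stable, hence K-polystable \cite{F1,Li,BJ}.
\item[(C)] Let $\sigma:X\to Y$ be a finite Galois cover with $K_X=\sigma^*(K_Y+\Delta)$. If $(Y,\Delta)$ is K-semistable (resp.\ K-polystable), then so is $X$ \cite[Theorem 1.2]{LZ}.
\item[(D)] A K-polystable Fano manifold has a K\"ahler--Einstein metric \cite{CDS,Ti2}.
\end{enumerate}

\subsection{Hyperplane arrangements}

Fujita \cite{F2} determined the stability of all log Fano hyperplane arrangements. We need only the following easy case.

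\begin{lemma}\label{arr}
Let $\Delta$ be supported on hyperplanes of $\P^n$ in general position, with coefficients in $[0,1-1/k]$. Then $A_{\P^n,\Delta}(v)\geq\frac{n+1}kS_h(v)$ for every valuation $v$.
\end{lemma}

\begin{proof}
The reduced union of the hyperplanes is log canonical, so $v(\Delta)\leq(1-1/k)A_{\P^n}(v)$. Hence $A_{\P^n,\Delta}(v)\geq A_{\P^n}(v)/k$. Since $\P^n$ is K-semistable, $A_{\P^n}(v)\geq(n+1)S_h(v)$.
\end{proof}

\subsection{Birational morphisms with a small loss of volume}

\begin{lemma}\label{vol}
Let $(Y,\Delta)$ and $(Y',\Delta')$ be log Fano pairs of dimension $n$, and put $\Theta=-(K_Y+\Delta)$ and $\Theta'=-(K_{Y'}+\Delta')$. Let $\pi:Y\to Y'$ be a birational morphism such that
\[
K_Y+\Delta=\pi^*(K_{Y'}+\Delta')+B,\qquad B\geq0.
\]
Suppose that $A_{Y',\Delta'}\geq\delta S_{\Theta'}$ and that $\lambda=\delta\,\Theta^n/\Theta'^n$ is at least $1$. Then $A_{Y,\Delta}\geq\lambda S_\Theta$.
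\end{lemma}

\begin{proof}
Multiplication by the equation of $NB$ embeds $H^0(N\Theta)$ in $H^0(N\Theta')$ and adds $Nv(B)$ to the value of $v$. Complete the image of a basis to a basis of $H^0(N\Theta')$. The added sections have nonnegative values, so in the limit
\[
\Theta^n\bigl(S_\Theta(v)+v(B)\bigr)\leq\Theta'^n\,S_{\Theta'}(v).
\]
It follows that
\[
A_{Y,\Delta}(v)=A_{Y',\Delta'}(v)-v(B)\geq\lambda\bigl(S_\Theta(v)+v(B)\bigr)-v(B)\geq\lambda S_\Theta(v).\qedhere
\]
\end{proof}

\subsection{Divisors meeting properly}

For one section, the next lemma is the estimate behind the Fujita--Odaka bound. Related estimates for several sections appear in \cite{Zh}.

\begin{lemma}\label{reg}
Let $X$ be a Fano manifold of dimension $n$, and $H$ an ample line bundle proportional to $-K_X$. Let $s_i\in H^0(X,d_iH)$, for $1\leq i\leq e\leq n$, have degrees $d_i\geq1$ and a common zero locus of codimension $e$. Then
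\[
S_H(v)\geq\frac1{n+1}\sum_{i=1}^e\frac{v(s_i)}{d_i}.
\]
\end{lemma}

\begin{proof}
By Kodaira vanishing, the graded ring $R=\bigoplus_NH^0(X,NH)$ is Cohen--Macaulay. So the $s_i$ form a regular sequence, and $R$ has a homogeneous basis $(b_\lambda)$ over $\C[s_1,\dots,s_e]$. The products $s^\beta b_\lambda$ of degree $N$ form a basis of $R_N$, and $v(s^\beta b_\lambda)\geq\sum_i\beta_iv(s_i)$. Those with $\beta_i\geq u$ form a basis of $s_i^uR_{N-ud_i}$. The sum of the exponents $\beta_i$ over the basis of $R_N$ is therefore
\[
\sum_{u\geq1}\dim R_{N-ud_i}\sim\frac{N\dim R_N}{(n+1)d_i}.\qedhere
\]
\end{proof}

\section{Tian's invariant on $X$}

We return to the notation of Section 2.

\subsection{Existence of a K\"ahler--Einstein metric}

\begin{proposition}\label{KE}
The manifold $X$ has a K\"ahler--Einstein metric if
\begin{equation}\label{c1}
\binom n{p+1}\Bigl(\frac jT\Bigr)^{p+1}<\frac\gamma{n+1}.
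\end{equation}
\end{proposition}

\begin{proof}
The degree of $\Theta'=-(K_{\P^n}+\Delta')$ is
\[
n+1-(n+c+1)\Bigl(1-\frac1m\Bigr)-(p+1)\Bigl(1-\frac1k\Bigr)=\frac{I+m}m+\frac jk=\frac Tk.
\]
Since $k\geq m$, Lemma \ref{arr} gives $A_{\P^n,\Delta'}\geq\frac{n+1}TS_{\Theta'}$.

The discrepancy of $E_Y$ with respect to $(\P^n,\Delta')$ is $p-(p+1)(1-1/k)=j/k>0$. Putting $\xi=j/T\in(0,1)$, we get
\[
\Theta=-(K_Y+\Delta)=\frac Tk\bigl((1-\xi)h+\xi(h-E_Y)\bigr),
\]
which is ample. The number $h^{n-i}(h-E_Y)^i$ is $1$ for $i\leq p$ and $0$ for $i>p$. Hence
\[
1-\frac{\Theta^n}{\Theta'^n}=\sum_{i>p}\binom ni\xi^i(1-\xi)^{n-i}\leq\binom n{p+1}\xi^{p+1}.
\]
The inequality is the union bound for at least $p+1$ successes in $n$ independent trials.

By \eqref{c1}, $\Theta^n/\Theta'^n>T/(n+1)$. So Lemma \ref{vol} applies with $\lambda>1$, and $(Y,\Delta)$ is K-polystable by (B). We conclude with Proposition \ref{basic}(3), (C) and (D).
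\end{proof}

\subsection{Lower bound for $\alpha(X)$}

\begin{lemma}\label{alphaV}
We have $\alpha(V)\geq1/r$.
\end{lemma}

\begin{proof}
The Galois cover $V\to\Lambda\cong\P^{r-1}$ is branched with order $m$ along hyperplanes in general position. Let $\Delta_\Lambda$ be their sum with coefficients $1-1/m$. Then $-(K_\Lambda+\Delta_\Lambda)$ has degree $I/m\leq r/m$, so $(\Lambda,\Delta_\Lambda)$ is K-semistable by Lemma \ref{arr} and (B). By (C), so is $V$, and the Fujita--Odaka bound applies.
\end{proof}

\begin{proposition}\label{low}
We have $\alpha(X)\geq1/T$ if
\begin{equation}\label{c2}
jI\geq\gamma(I+m).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{par}, $TI-r(I+m)=jI-\gamma(I+m)$. So the hypothesis means that $(I+m)/T\leq I/r$.

Let $\widehat W$ and $\widehat V$ be the affine cones over $W$ and $V$, and let
\[
\widehat X=\{(x,z,y)\in\widehat W\times\C^{p+1}\times\C:\ Q_i(x)=yz_i^k\text{ for all }i\}.
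\]
Give $x$, $z$, $y$ the bidegrees $(1,0)$, $(0,1)$, $(m,-k)$. The open set $\{x\neq0,\ z\neq0\}$ is a principal $(\C^*)^2$-bundle over $X$, of dimension $n+2$. Its complement has dimension $\max(p+1,r+1)\leq n$. Hence $\widehat X$ is a normal complete intersection, and a nonzero section of $-NK_X$ is a regular function $f$ on $\widehat X$ of bidegree $(N(I+m),Nj)$. Fix $0<t<1/(NT)$. By (A), it is enough to show that $(\widehat X,t\dv f)$ is klt.

The divisor $\{y=0\}$ is $\widehat V\times\C^{p+1}$, which is normal and irreducible. Write $f=y^ef_1$, where the restriction $f_0$ of $f_1$ to this divisor is not zero. Then $f_0$ has degree $d=N(I+m)-em$ in $x$ and degree $b=Nj+ek$ in $z$. Since $d\geq0$, we have $e\leq N(I+m)/m$, and so $b\leq NT$ and $e\leq NT$. Therefore
\begin{equation}\label{three}
te<1,\qquad tb<1,\qquad td<(I+m)/T\leq I/r.
\end{equation}

Write $f_0=\sum_\beta g_\beta(x)z^\beta$. A suitable diagonal one-parameter group acting on $z$ degenerates $f_0$ to one of its nonzero terms $g(x)z^\beta$. By Lemma \ref{alphaV} and \eqref{three}, the pair $(V,t\dv g)$ is klt. The exceptional divisor over the vertex of $\widehat V$ has log discrepancy $I-td>0$, so $(\widehat V,t\dv g)$ is klt too. As $t\beta_i\leq tb<1$, the product pair $(\widehat V\times\C^{p+1},t\dv(gz^\beta))$ is klt.

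We now apply inversion of adjunction \cite[Theorem 5.50]{KM} twice. In the degeneration, it shows that $(\widehat V\times\C^{p+1},t\dv f_0)$ is klt near the origin. In $\widehat X$, it then shows that $(\widehat X,\{y=0\}+t\dv f_1)$ is plt near the origin. Since $te<1$, the pair $(\widehat X,t\dv f)$ is klt near the origin.

The action of $\C^*$ with weights $k$, $1$, $(m-1)k$ on $x$, $z$, $y$ preserves this pair and contracts $\widehat X$ to the origin. So the pair is klt everywhere.
\end{proof}

\subsection{Upper bound for $\alpha(X)$}

\begin{proposition}\label{up}
We have $\alpha(X)\leq1/T$.
\end{proposition}

\begin{proof}
Since $E\sim mL-kH$, the effective divisor
\[
D=T\,\{z_0=0\}+\frac{I+m}m\,E
\]
is $\Q$-linearly equivalent to $(I+m)L+jH=-K_X$. It has a coefficient at least $T$, so $\lct(X,D)\leq1/T$.
\end{proof}

\subsection{Choice of the parameters}

We can now prove Theorem \ref{thA}. By Propositions \ref{basic}, \ref{KE}, \ref{low} and \ref{up}, it suffices to find parameters as in Section 2, with the required $n$ and $\gamma$, which satisfy \eqref{c1} and \eqref{c2}.

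\smallskip
\emph{Dimension $14$.} Take $m=2$, $k=p=3$ and $c=0$. Then $r=11$, $I=7$, $j=1$, $T=29/2$ and $\gamma=1/2$. Condition \eqref{c2} is $7\geq9/2$, and \eqref{c1} is
\[
\binom{14}4\Bigl(\frac2{29}\Bigr)^4=\frac{16016}{707281}<\frac1{30}.
\]
The forms $Q_i$ of the introduction satisfy the general position requirement, because all minors of a Vandermonde matrix with distinct positive nodes are nonzero.

\smallskip
\emph{Dimensions $n\geq38$.} Write $n=(5k-1)/2+j$, with $k\geq15$ odd and $1\leq j\leq5$. Take $m=2$, $p=k+j-1$ and $c=(k-5)/2-j\geq0$. Then $r=(3k+1)/2$, $I=3$ and $\gamma=1/2$, and \eqref{c2} is $3j\geq5/2$.

Put $q=p+1\geq16$. As $n<T$, the left side of \eqref{c1} is at most $5^q/q!$. As $2(n+1)\leq5q$, the right side is at least $1/(5q)$. So \eqref{c1} follows from $5^{q+1}<(q-1)!$, which holds for $q\geq16$.

\smallskip
\emph{The general case.} Let $\gamma=a/m$ and $n\geq100(m^4+a)$. Take $I=2m(m-1)+1$, which is prime to $m(m-1)$. The conditions
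\[
mr\equiv a\pmod I,\qquad r\equiv I\pmod{m-1}
\]
determine $r$ modulo $I(m-1)$. For such an $r$, define the integers
\[
k=\frac{mr-a}I,\quad j=n+1-r-k,\quad p=n-r,\quad c=\frac{r-I}{m-1}-p-1.
\]
They satisfy \eqref{par}. Increasing $r$ by $I(m-1)$ decreases $j$ by $(m-1)(I+m)<2m^3$, so we can choose $r$ with
\[
2\gamma\leq j<2\gamma+2m^3.
\]
Then $j\geq1$, that is $p\geq k$, and \eqref{c2} holds because $I+m<2I$.

The bound on $n$ gives $j\leq n/(50m)$. Hence $T\geq0.99\,n$ and $T-j\geq0.98\,n$. Since $I+m\leq2m^2$,
\[
k=\frac{m(T-j)}{I+m}\geq\frac{0.49\,n}m\geq\max(24j,\,49m^3).
\]
In particular $k\geq m$. From $r>kI/m>2(m-1)k$ we obtain
\[
(m-1)c=r-I-(m-1)(k+j)>(m-1)(k-j)-I>0.
\]
So the parameters are admissible. Finally,
\[
\binom n{p+1}\Bigl(\frac jT\Bigr)^{p+1}\leq\Bigl(\frac{3nj}{(p+1)T}\Bigr)^{p+1}\leq7^{-k},
\]
whereas $(n+1)/\gamma\leq m(n+1)\leq3m^2k\leq3k^2<7^k$. This proves \eqref{c1}, and Theorem \ref{thA} follows. \qed

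\section{Tian's invariant in Picard number one}

We now prove Theorem \ref{thB}. Recall first that a quadric of dimension $n\geq3$ has invariant $1/n$. Indeed, by semicontinuity and Borel's fixed point theorem, the threshold is smallest on the multiples of a tangent hyperplane section, and such a section is log canonical. So the last assertion of the theorem follows from the first.

From now on $X$ is a K-semistable Fano manifold with $\Pic X=\Z H$, $H$ ample, and $-K_X=\iota H$. We suppose that $X$ is neither $\P^n$ nor a quadric. Then $n\geq3$, and $\iota\leq n-1$ by \cite{KO}. We assume that $\alpha(X)\leq1/n$ and look for a contradiction.

Every effective divisor equivalent to $-K_X$ is a convex combination of such divisors with irreducible support. So (A) provides a prime divisor $C=\dv s\in|dH|$ with $\lct(X,C)\leq\iota/(nd)$. Let $v=\ord_F$ be any valuation such that
\begin{equation}\label{bad}
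\iota\,v(s)\geq ndA,\qquad\text{where }A=A_X(v).
\end{equation}
In particular $v(s)>A$, so $F\neq C$.

Let $g\in H^0(X,bH)$, with $b\geq1$, be a section which does not vanish identically on $C$. By (B) and Lemma \ref{reg},
\begin{equation}\label{two}
\frac{\iota\,v(s)}d+\frac{\iota\,v(g)}b\leq(n+1)A,\qquad\text{hence}\qquad\iota\,v(g)\leq bA.
\end{equation}
We shall construct sections $g$ with $v(g)$ large.

\subsection{Extension of sections from $C$}

Let $G\sim_\Q\tau H$ be an effective $\Q$-divisor, possibly zero, whose support does not contain $C$. Let $\mu:\widetilde X\to X$ be a log resolution of $C+G$ on which $F$ appears. Let $\widetilde C$ be the strict transform of $C$, and put
\[
B=K_{\widetilde X}+\widetilde C-\mu^*(K_X+C).
\]
This divisor is $\mu$-exceptional, and its coefficient along $F$ is $A-1-v(s)$. We still write $H$ for the pull-backs of $H$.

\begin{lemma}\label{ext}
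Let $e>\tau$ be an integer such that $K_{\widetilde C}+eH-\lfloor\mu^*G\rfloor|_{\widetilde C}$ has a nonzero section. Put $b=e+d-\iota$. Then $b\geq1$, and there is a section $g\in H^0(X,bH)$, not identically zero on $C$, such that
\[
v(g)>v(s)-A+v(G).
\]
Moreover, $(\mu^*\dv g+B)|_{\widetilde C}$ is an effective member of $|K_{\widetilde C}+eH|$.
\end{lemma}

\begin{proof}
Let $M=eH-\lfloor\mu^*G\rfloor$. Since $(e-\tau)H$ is nef and big, Kawamata--Viehweg vanishing gives $H^1(\widetilde X,K_{\widetilde X}+M)=0$. So the given section extends to a section of
\[
K_{\widetilde X}+\widetilde C+M\sim bH+B-\lfloor\mu^*G\rfloor.
\]
As $B$ is exceptional, the extension is a section $g$ of $bH$ on $X$ with
\[
\mu^*\dv g+B-\lfloor\mu^*G\rfloor\geq0,
\]
and this divisor does not contain $\widetilde C$. Its coefficient along $F$ gives
\[
v(g)\geq v(s)-A+1+\lfloor v(G)\rfloor>v(s)-A+v(G).
\]
In particular $v(g)>0$, so $b\geq1$. The last assertion follows by restriction to $\widetilde C$.
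\end{proof}

\subsection{Structure of the divisor $C$}

The next proof uses the Hilbert polynomial argument of Kobayashi and Ochiai \cite{KO}; compare \cite{Ho} for adjoints of nef and big divisors.

\begin{lemma}\label{norm}
We have $d=1$. The normalization of $C$ is a map $\nu:\P^{n-1}\to C$ with $\nu^*H=\OO(1)$.
\end{lemma}

\begin{proof}
Suppose that $K_{\widetilde C}+eH$ has a nonzero section for some $1\leq e\leq n-1$. Lemma \ref{ext} with $G=0$ gives a section $g$ of degree $b\leq n-1+d-\iota\leq nd-\iota$. By \eqref{bad},
\[
\iota\,v(g)>\iota\,(v(s)-A)\geq(nd-\iota)A\geq bA,
\]
which contradicts \eqref{two}.

For $e\geq1$, the polynomial $P(e)=\chi(K_{\widetilde C}+eH)$ equals $h^0(K_{\widetilde C}+eH)$. It therefore vanishes at $1,\dots,n-1$, so that
\[
P(e)=w\binom{e-1}{n-1},\qquad w=H^{n-1}\cdot C=dH^n.
\]
Comparing the coefficients of $e^{n-2}$ with Riemann--Roch gives $(K_{\widetilde C}+nH)\cdot H^{n-2}=0$. Now $P(n)=w>0$, so $|K_{\widetilde C}+nH|$ has a member. That member has degree zero, so it is exceptional over the normalization $C^\nu$. Hence $h^0(C^\nu,uH)=P(n+u)$ for all $u\geq0$.

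Taking $u=0$ gives $w=1$, and so $d=1$. Taking $u=1$ gives $h^0(C^\nu,H)=n$. A polarized variety of dimension $n-1$ and degree one with $n$ independent sections is $(\P^{n-1},\OO(1))$ \cite[Theorem 1.1]{Fj}.
\end{proof}

Let $\Gamma$ be the conductor divisor of $\nu$, so that $K_{\P^{n-1}}+\Gamma=\nu^*K_C$. It is the push-forward of $-B|_{\widetilde C}$, and its degree is
\[
b=n+1-\iota\geq2.
\]
As $C$ is Gorenstein, $\nu$ is an isomorphism outside $\Gamma$. The singular locus of $C$ is $\nu(\Gamma)$, and its inverse image is the support of $\Gamma$.

\begin{lemma}\label{cond}
We have $\Gamma=b\,\Pi$ for a hyperplane $\Pi$, and equality holds in \eqref{bad}. Moreover, there is a section $g\in H^0(X,bH)$ with $\nu^*\dv g=\Gamma$ and $\iota\,v(g)=bA$.
\end{lemma}

\begin{proof}
Every member of $|K_{\widetilde C}+nH|$ is exceptional over $\P^{n-1}$. So any section $g$ given by Lemma \ref{ext} with $e=n$ satisfies $\nu^*\dv g=\Gamma$. Taking $G=0$ shows that sections with this property exist. Choose one, $g$, for which $v(g)$ is maximal.

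Let $t>0$ be rational, with $t<\lct(\P^{n-1},\Gamma)$ and $tb<n$. Put $G=t\dv g$. Since $(\P^{n-1},t\Gamma)$ is klt, the divisor
\[
K_{\widetilde C/\P^{n-1}}-\lfloor\mu^*G\rfloor|_{\widetilde C}\ \sim\ K_{\widetilde C}+nH-\lfloor\mu^*G\rfloor|_{\widetilde C}
\]
is effective. Lemma \ref{ext} gives a section $g'$ with $v(g')>v(s)-A+tv(g)$, and $v(g')\leq v(g)$ by maximality. With \eqref{bad}, we obtain
\begin{equation}\label{iter}
(1-t)\,v(g)>v(s)-A\geq(b-1)A/\iota.
\end{equation}
As $v(g)\leq bA/\iota$ by \eqref{two}, this forces $t<1/b$. Hence $\lct(\P^{n-1},\Gamma)\leq1/b$.

A hypersurface of degree $b$ in projective space has threshold at least $1/b$, with equality only for a $b$-fold hyperplane. Indeed, a point where the threshold is at most $1/b$ has multiplicity $b$; the hypersurface is then a cone, and one concludes by induction on the dimension. Thus $\Gamma=b\,\Pi$.

Letting $t$ tend to $1/b$ in \eqref{iter} gives $\iota\,v(g)\geq bA$. By \eqref{two}, this is an equality, and so is \eqref{bad}.
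\end{proof}

At this point we have proved that $\alpha(X)\geq1/n$, which is Jiang's conjecture for $X$. It remains to exclude equality.

\subsection{The case of equality}

Let $Z=\nu(\Pi)$ be the singular locus of $C$.

\begin{lemma}\label{Ziso}
The map $\nu$ induces an isomorphism from $\Pi\cong\P^{n-2}$ onto $Z$.
\end{lemma}

\begin{proof}
Lemma \ref{cond} applies to every valuation satisfying \eqref{bad}. So $(X,\frac\iota nC)$ is log canonical, and these valuations are its log canonical places. Let $v$ be one of them. Its centre lies in $Z$, since $\iota/n<1$. The section $g$ given by Lemma \ref{cond} satisfies $\{s=g=0\}=Z$ as sets.

Suppose that the centre of $v$ is smaller than $Z$. Then some $f\in H^0(X,uH)$ vanishes on the centre but not identically on $Z$. Lemma \ref{reg} applied to $s,g,f$ gives
\[
(n+1)A\geq\iota\,v(s)+\frac{\iota\,v(g)}b+\frac{\iota\,v(f)}u>nA+A,
\]
which is absurd.

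So $Z$ is a minimal log canonical centre, and is therefore normal \cite[Theorem 1.6]{Ka}. The finite map $\Pi\to Z$ has degree one because $H^{n-2}\cdot\Pi=1$. Hence it is an isomorphism.
\end{proof}

Near a point of $Z$, choose a holomorphic retraction $\rho$ of $X$ onto $Z$, and consider the plane curve germs $C_z=C\cap\rho^{-1}(z)$ for $z\in Z$. By Lemma \ref{Ziso}, $\nu$ is bijective, and $\rho\circ\nu$ is a submersion whose fibres are discs transverse to $\Pi$. So each $C_z$ is a reduced branch, normalized by one of these discs.

A local generator of $\omega_C$ pulls back to a form with polar divisor $b\,\Pi$. Dividing by a volume form on $Z$, we see that a generator of $\omega_{C_z}$ has a pole of order exactly $b$ on the disc. Thus every $C_z$ has conductor $b$, and hence Milnor number $b$.

A family of plane curve germs with constant Milnor number has constant topological type \cite{LR}, and therefore constant multiplicity. So all the $C_z$ have multiplicity $u=\ord_Z(s)\geq2$. It follows that the leading term of $s$ along $Z$, a section of $\operatorname{Sym}^uN_Z^*\otimes H|_Z$, vanishes nowhere.

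A branch has a single tangent line, so this section is at every point the $u$-th power of a linear form. These linear forms define a line subbundle $\mathcal L\subset N_Z^*$ such that $\mathcal L^{\otimes u}\otimes H|_Z$ is trivial. But $Z\cong\P^{n-2}$ has positive dimension, $H|_Z=\OO(1)$, and $u\geq2$. This contradiction proves Theorem \ref{thB}. \qed

\begin{thebibliography}{AGP}

\bibitem[AGP]{AGP} C. Arezzo, A. Ghigi, G. P. Pirola, \emph{Symmetries, quotients and K\"ahler--Einstein metrics}, J. Reine Angew. Math. 591 (2006).

\bibitem[Bi]{Bi} C. Birkar, \emph{Singularities of linear systems and boundedness of Fano varieties}, Ann. of Math. 193 (2021).

\bibitem[BJ]{BJ} H. Blum, M. Jonsson, \emph{Thresholds, valuations, and K-stability}, Adv. Math. 365 (2020).

\bibitem[CS]{CS} I. Cheltsov, C. Shramov, \emph{Log canonical thresholds of smooth Fano threefolds}, with an appendix by J.-P. Demailly, Russian Math. Surveys 63 (2008).

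\bibitem[CDS]{CDS} X. Chen, S. Donaldson, S. Sun, \emph{K\"ahler--Einstein metrics on Fano manifolds I, II, III}, J. Amer. Math. Soc. 28 (2015).

\bibitem[De]{De} R. Dervan, \emph{On K-stability of finite covers}, Bull. London Math. Soc. 48 (2016).

\bibitem[F1]{F1} K. Fujita, \emph{A valuative criterion for uniform K-stability of $\Q$-Fano varieties}, J. Reine Angew. Math. 751 (2019).

\bibitem[F2]{F2} K. Fujita, \emph{K-stability of log Fano hyperplane arrangements}, J. Algebraic Geom. 30 (2021).

\bibitem[FO]{FO} K. Fujita, Y. Odaka, \emph{On the K-stability of Fano varieties and anticanonical divisors}, Tohoku Math. J. 70 (2018).

\bibitem[Fj]{Fj} T. Fujita, \emph{Classification theories of polarized varieties}, Cambridge University Press, 1990.

\bibitem[Gr]{Gr} J. Grivaux, \emph{Tian's invariant of the Grassmann manifold}, J. Geom. Anal. 16 (2006).

\bibitem[H\"o]{Ho} A. H\"oring, \emph{On a conjecture of Beltrametti and Sommese}, J. Algebraic Geom. 21 (2012).

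\bibitem[Ji]{Ji} C. Jiang, \emph{K-semistable Fano manifolds with the smallest alpha invariant}, Internat. J. Math. 28 (2017); arXiv:1701.09085.

\bibitem[Ka]{Ka} Y. Kawamata, \emph{On Fujita's freeness conjecture for 3-folds and 4-folds}, Math. Ann. 308 (1997).

\bibitem[KO]{KO} S. Kobayashi, T. Ochiai, \emph{Characterizations of complex projective spaces and hyperquadrics}, J. Math. Kyoto Univ. 13 (1973).

\bibitem[KM]{KM} J. Koll\'ar, S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[LR]{LR} L\^e D. T., C. P. Ramanujam, \emph{The invariance of Milnor's number implies the invariance of the topological type}, Amer. J. Math. 98 (1976).

\bibitem[Li]{Li} C. Li, \emph{K-semistability is equivariant volume minimization}, Duke Math. J. 166 (2017).

\bibitem[LW]{LW} J. Liu, X. Wu, \emph{K-unstable varieties with large alpha-invariants}, arXiv:2612.13662.

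\bibitem[JLZ]{JLZ} J. Liu, Z. Zhu, \emph{K-polystable toric Fano varieties with small alpha invariants}, arXiv:2607.04005.

\bibitem[LZ]{LZ} Y. Liu, Z. Zhu, \emph{Equivariant K-stability under finite group action}, Internat. J. Math. 33 (2022); arXiv:2001.10557.

\bibitem[LZg]{LZg} Y. Liu, Z. Zhuang, \emph{On the sharpness of Tian's criterion for K-stability}, Nagoya Math. J. 245 (2022).

\bibitem[Ti1]{Ti1} G. Tian, \emph{On K\"ahler--Einstein metrics on certain K\"ahler manifolds with $C_1(M)>0$}, Invent. Math. 89 (1987).

\bibitem[Ti2]{Ti2} G. Tian, \emph{K-stability and K\"ahler--Einstein metrics}, Comm. Pure Appl. Math. 68 (2015).

\bibitem[Wu]{Wu} X. Wu, \emph{The alpha spectrum of K-polystable toric $\Q$-Fano varieties}, arXiv:2608.14115.

\bibitem[Zh]{Zh} Z. Zhu, \emph{Higher codimensional alpha invariants and characterization of projective spaces}, arXiv:1805.07330.

\end{thebibliography}

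\end{document}
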